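\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\D{{\mathcal D}}
\def\Var{\operatorname{Var}}
\def\CT{\operatorname{CT}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Haglund's positivity conjecture above a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haglund conjectured that the Schur coefficients of
$J_\mu(X;q,q^k)/(1-q)^{|\mu|}$ lie in $\N[q]$ for every partition $\mu$
and every positive integer $k$. We prove this whenever
$k\ge C_0\,\mu_1^{9/2}\log|\mu|$, where $C_0$ is an absolute constant.
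In this range we also determine every coefficient up to a bounded
factor, in terms of Kostka--Foulkes polynomials. We do not settle the
conjecture for smaller $k$.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to prove a positivity conjecture of Haglund on Macdonald
polynomials in a range of the parameter which depends only
logarithmically on the number of rows of the partition.

Let $\mu$ be a partition of $n$ and let $J_\mu(X;q,t)$ be the integral
form Macdonald polynomial. For a positive integer $k$ write
\begin{equation}\label{eq:A}
\frac{J_\mu(X;q,q^k)}{(1-q)^n}=\sum_{\lambda\vdash n}A_\lambda(q)\,s_{\lambda'}(X).
\end{equation}
The conjugation of $\lambda$ is for later convenience.

\begin{conj}[Haglund, see \cite{AHW}]\label{conj:H}
For all $\mu$, $\lambda$ and $k$ we have $A_\lambda(q)\in\N[q]$.
\end{conj}

Yoo \cite{Y1,Y2} proved the conjecture for several special shapes,
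including two-column and hook cases, and Bhattacharya \cite{Bh} treated
pairs of partitions with Kostka number one. Alexandersson, Haglund and
Wang \cite{AHW} proposed refinements of the case $q=1$, which concerns
Jack polynomials. Recently Anshelevich and Huang \cite{AH} proved that
$A_\lambda(1)\ge0$ when $k=2$, and Haglund, Kim, Oh and Yoo \cite{HKOY}
studied an analogue for negative $k$.

For a cell $c$ of $\mu$ with arm $a(c)$ and leg $l(c)$, put
\[
h_c=a(c)+k(l(c)+1),\qquad H(q)=\prod_{c\in\mu}[h_c]_q,\qquad D=\deg H,
\]
where $[h]_q=1+q+\dots+q^{h-1}$. Let $K_{\lambda\nu}(q)$ denote the
Kostka--Foulkes polynomial. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that Conjecture \ref{conj:H}
holds whenever $n\ge2$ and
\begin{equation}\label{eq:k}
k\ge C_0\,\mu_1^{9/2}\log n .
\end{equation}
More precisely, $[q^x]A_\lambda=[q^{D-x}]A_\lambda$ for all $x$, and for
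$x\le D/2$,
\begin{equation}\label{eq:twosided}
\tfrac12\,[q^x]\bigl(HK_{\lambda\mu'}\bigr)\le[q^x]A_\lambda\le
\tfrac32\,[q^x]\bigl(HK_{\lambda\mu'}\bigr).
\end{equation}
\end{thm}

For a given $k$, the theorem covers all $\lambda$ and all shapes $\mu$
with $m$ columns and at most $\exp(k/(C_0m^{9/2}))$ cells. It falls
short of the full conjecture, since it says nothing when \eqref{eq:k}
fails.

We work by duality in $\mu_1$ variables, where we regard Macdonald's
weight function as the Hall--Littlewood weight times the exponential of
a sum of commuting multiplication operators. This sum is small in a
weighted $\ell^1$ norm, which forces the two orthogonal bases to be
close. The argument is a multivariate form of the Wiener--Hopf method
used by Baxter \cite{Bax} for orthogonal polynomials on the circle. The
weights are chosen so that the monotonicity of Kostka--Foulkes
polynomials absorbs the error. The estimate holds for complex $q$, and a
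saddle point argument turns it into an estimate for coefficients.

Section \ref{sec:setup} expresses $A_\lambda$ through Kostka--Foulkes
polynomials and certain transition coefficients $v_\kappa$. Section
\ref{sec:operators} bounds the multiplication operators, and Section
\ref{sec:transition} deduces two bounds for the $v_\kappa$. Section
\ref{sec:qint} collects estimates for products of $q$-integers. Theorem
\ref{thm:main} is proved in Section \ref{sec:coeff}, and Section
\ref{sec:final} discusses the limits of the method.

\section{Macdonald and Kostka--Foulkes polynomials}\label{sec:setup}
Our notation for symmetric functions is that of \cite{Mac}. In
particular
\[
J_\mu(X;q,t)=c_\mu(q,t)P_\mu(X;q,t),\qquad
c_\mu(q,t)=\prod_{c\in\mu}\bigl(1-q^{a(c)}t^{l(c)+1}\bigr),
\]
so that $c_\mu(q,q^k)=(1-q)^nH(q)$. The letter $C$ denotes positive
absolute constants which may change from line to line.

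Each term in the monomial expansion of $J_\mu$ in
\cite[Proposition 8.1]{HHL} has $n$ factors of the form $1-q^it^j$.
Hence $A_\lambda\in\Z[q]$. Since $P_\mu(X;q,t)=P_\mu(X;q^{-1},t^{-1})$
by \cite[VI (4.14)]{Mac} and $H$ is palindromic, we have
\begin{equation}\label{eq:pal}
q^DA_\lambda(q^{-1})=A_\lambda(q).
\end{equation}

Fix $m=\mu_1$ and $\nu=\mu'$. If $m=1$ then $P_\mu=e_n$ and Theorem
\ref{thm:main} is clear, so we assume $n\ge m\ge2$.

Let $\D$ be the set of weakly decreasing vectors in $\Z^m$ with sum $n$,
ordered by dominance, and let $\D_+\subset\D$ be the subset of
partitions. For $\gamma\in\Z^m$ put $b(\gamma)=\sum_i(i-1)\gamma_i$, and
let $\gamma^+$ be the decreasing rearrangement of $\gamma$. Then
$b(\gamma^+)$ is the minimum of $b$ over all rearrangements of $\gamma$,
and $b$ is order reversing on $\D$.

Let $y=(y_1,\dots,y_m)$. We extend the Macdonald polynomials in $y$ to
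all $\kappa\in\D$ by the rule
$P_{\kappa+(1^m)}=y_1\cdots y_m\,P_\kappa$. We will use
$P_\kappa(y;t,q)$, with the parameters in this order, and the
Hall--Littlewood polynomials $P_\kappa(y;q)=P_\kappa(y;0,q)$. Define
\[
v_\kappa=v_\kappa(q,t)=\text{the coefficient of $P_\nu(y;t,q)$ in $P_\kappa(y;q)$}.
\]
Both bases are unitriangular with respect to monomials, with
coefficients regular for $|q|,|t|<1$. So $v_\kappa$ is holomorphic in
that bidisc, $v_\nu=1$, and $v_\kappa=0$ unless $\kappa\ge\nu$.

\begin{lemma}\label{lem:dual}
For $\lambda\in\D_+$, the coefficient of $s_{\lambda'}(X)$ in
$P_\mu(X;q,t)$ equals the coefficient of $P_\nu(y;t,q)$ in
$s_\lambda(y)$, namely
$\sum_{\kappa\in\D_+}K_{\lambda\kappa}(q)\,v_\kappa$.
\end{lemma}

\begin{proof}
The dual Cauchy identity \cite[VI (5.4)]{Mac} gives
\[
\sum_{\eta\in\D_+}P_{\eta'}(X;q,t)P_\eta(y;t,q)
=\sum_{\lambda\in\D_+}s_{\lambda'}(X)s_\lambda(y).
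\]
Take the coefficient of $P_\nu(y;t,q)$ and use
$s_\lambda(y)=\sum_\kappa K_{\lambda\kappa}(q)P_\kappa(y;q)$.
\end{proof}

If $\lambda$ has more than $m$ parts then $A_\lambda$ and
$K_{\lambda\nu}$ both vanish, so only $\lambda\in\D_+$ matters.

We will need the monotonicity of Kostka--Foulkes polynomials, which goes
back to Lascoux and Sch\"utzenberger (see \cite{Las}). It also follows
from the surjections between the graded modules of Garsia and Procesi
\cite{GP}.

\begin{prop}\label{prop:mono}
If $\kappa\ge\nu$ are partitions of $n$, then both
$K_{\lambda\kappa}(q)$ and
$K_{\lambda\nu}(q)-q^{b(\nu)-b(\kappa)}K_{\lambda\kappa}(q)$ lie in
$\N[q]$.
\end{prop}

\section{Multiplication operators in the Hall--Littlewood basis}
\label{sec:operators}
In this section $q$ and $t$ are complex numbers with $0<|q|<1$ and
$|t|<1$. For continuous functions on the torus $|y_1|=\dots=|y_m|=1$,
define the bilinear form
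\[
\br{f,g}_t=\frac1{m!}\CT\Bigl[f(y)\,g(y^{-1})
\prod_{i\ne j}\frac{(y_i/y_j;t)_\infty}{(qy_i/y_j;t)_\infty}\Bigr],
\]
where $\CT$ is the average over the torus. The $P_\kappa(y;t,q)$ are
pairwise orthogonal for this form. This is \cite[VI (9.5)]{Mac} for
$0<q,t<1$, and follows in general by analytic continuation.

For $\gamma\in\Z^m$ with sum $n$ put
\[
R_\gamma=\sum_{w\in S_m}w\Bigl(y^\gamma\prod_{i<j}\frac{y_i-qy_j}{y_i-y_j}\Bigr).
\]
For $\kappa\in\D$, the Laurent polynomial $R_\kappa$ is $P_\kappa(y;q)$
times a product of $q$-factorials \cite[III.1--2]{Mac}, and this factor
is non-zero. Moreover
\[
\br{R_\kappa,P_\kappa(y;q)}_0=
\CT\Bigl[y^\kappa P_\kappa(y^{-1};q)\prod_{i<j}\frac{1-y_i/y_j}{1-qy_i/y_j}\Bigr]=1
\]
by triangularity. Thus the functionals
$\alpha_\kappa(f)=\br{f,P_\kappa(y;q)}_0$ are dual to the basis
$\{R_\kappa\}_{\kappa\in\D}$. For a continuous function $f$ on the torus
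define
\[
\norm f=\sum_{\kappa\in\D}|\alpha_\kappa(f)|\,|q|^{b(\kappa)-b(\nu)}\in[0,\infty].
\]
By Fatou's lemma, $\norm\cdot$ is lower semicontinuous under uniform
convergence.

\begin{prop}\label{prop:mult}
Let $f$ be a symmetric Laurent polynomial, homogeneous of degree $n$,
and let $a\ge1$. Then
\[
\Bigl\lVert f\sum_{i\ne j}(y_i/y_j)^a\Bigr\rVert\le
m^2\bigl(|q|^{-1}e^{4|1-q|}\bigr)^{am}\norm f .
\]
\end{prop}

\begin{proof}
It is enough to take $f=R_\kappa$ with $\kappa\in\D$. A symmetric factor
can be moved inside the sum defining $R_\kappa$, so the product is the
sum of the $R_\gamma$ with $\gamma=\kappa+a({\bf e}_i-{\bf e}_j)$ and
$i\ne j$. For such $\gamma$ we have $b(\gamma)\le b(\kappa)+am$.
Minimising over rearrangements also gives
$b(\gamma^+)\ge b(\kappa)-am$. The claim now follows from Lemma
\ref{lem:straight} below.
\end{proof}

\begin{lemma}\label{lem:straight}
For $\gamma\in\Z^m$ with sum $n$,
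\[
\norm{R_\gamma}\le|q|^{b(\gamma^+)-b(\nu)}
\exp\bigl(2|1-q|\,(b(\gamma)-b(\gamma^+))\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $b(\gamma)-b(\gamma^+)$. If $\gamma\in\D$ then
equality holds. Otherwise choose $i$ with $d=\gamma_{i+1}-\gamma_i>0$.
For $0\le j\le d/2$, let $\gamma^{(j)}$ be obtained from $\gamma$ by
replacing $(\gamma_i,\gamma_{i+1})$ with
$(\gamma_{i+1}-j,\gamma_i+j)$. The straightening rule (compare
\cite[III.2, Example 2]{Mac}) reads
\[
R_\gamma=qR_{\gamma^{(0)}}+\sum_{1\le j<d/2}q^{j-1}(q^2-1)R_{\gamma^{(j)}}
+q^{d/2-1}(q-1)R_{\gamma^{(d/2)}},
\]
where the last term is present only for even $d$. To verify it,
symmetrise first in $y_i$ and $y_{i+1}$. This reduces it to $m=2$, where
$R_{(r,s)}=s_{(r,s)}-qs_{(r-1,s+1)}$ and the sum telescopes.

The absolute values of the coefficients add up to at most
$1+(d-1)|1-q|\le e^{d|1-q|}$. For each $j$ we have
$b(\gamma^{(j)})\le b(\gamma)-d/2$. We also have
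$(\gamma^{(j)})^+\le\gamma^+$, and hence
$b((\gamma^{(j)})^+)\ge b(\gamma^+)$. By induction, each
$\norm{R_{\gamma^{(j)}}}$ is at most $e^{-d|1-q|}$ times the asserted
bound.
\end{proof}

\section{The transition coefficients}\label{sec:transition}
For $r>0$ put $S(r)=\sum_{a\ge1}1/(2\sinh(ar/2))$. Splitting the sum at
$a=1/r$ gives
\begin{equation}\label{eq:S}
S(r)\le\frac{C\,(1+\log_+(1/r))}{r}\quad(r>0),\qquad
S(r)\le Ce^{-r/2}\quad(r\ge1).
\end{equation}
The next estimate is the central one. Note that $n$ does not occur in
the bound.

\begin{thm}\label{thm:small}
Let $q=e^{-z}$ and $t=e^{-kz}$, where $k>0$ is real and
$u=\operatorname{Re}z>0$. Suppose that
\[
ku\ge10m|z|\qquad\text{and}\qquad
\Theta:=m^2\,|1-q|\,S(ku)\le\tfrac14 .
\]
Then
\[
\sum_{\kappa>\nu}|v_\kappa|\,|q|^{b(\kappa)-b(\nu)}\le2\Theta .
\]
\end{thm}

\begin{proof}
Comparing weight functions, we have $\br{f,g}_t=\br{e^{-L}f,g}_0$, where
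\[
L=\sum_{a\ge1}\frac{(1-q^a)\,t^a}{a\,(1-t^a)}\sum_{i\ne j}(y_i/y_j)^a .
\]
The series converges uniformly on the torus. Since $|1-q|\le|z|$, we
have
\[
\bigl(|q|^{-1}e^{4|1-q|}\bigr)^m\le e^{5m|z|}\le e^{ku/2}.
\]
Also $|1-q^a|\le a|1-q|$ and $|t^a/(1-t^a)|\le1/(e^{kua}-1)$. By
Proposition \ref{prop:mult}, multiplication by any partial sum of $L$
therefore has operator norm at most $\Theta$. Truncating both $L$ and
the exponential series, and using lower semicontinuity, we obtain
\begin{equation}\label{eq:exp}
\norm{(e^{-L}-1)f}\le\delta\norm f,\qquad\delta=e^\Theta-1,
\end{equation}
for every symmetric Laurent polynomial $f$ which is homogeneous of
degree $n$.

Let $F$ be the multiple of $P_\nu(y;t,q)$ with $\alpha_\nu(F)=1$. By
triangularity, $\alpha_\kappa(F)=0$ unless $\kappa\le\nu$. By
orthogonality,
\[
\alpha_\kappa(e^{-L}F)=\br{F,P_\kappa(y;q)}_t=Nv_\kappa,\qquad
N=\br{F,P_\nu(y;t,q)}_t,
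\]
and this vanishes unless $\kappa\ge\nu$. So the expansions of $F$ and
$e^{-L}F$ overlap only at $\nu$.

Write $\norm F=1+\Sigma_-$, which is finite, and let $\Sigma_+$ be the
sum in the statement. Then \eqref{eq:exp} for $f=F$ says
\[
\Sigma_-+|N-1|+|N|\Sigma_+\le\delta(1+\Sigma_-).
\]
As $\delta<1$, we get $|N-1|+|N|\Sigma_+\le\delta$. Hence
$\Sigma_+\le\delta/(1-\delta)$, which is at most $2\Theta$ for
$\Theta\le1/4$.
\end{proof}

For a fixed real $q$ this already gives positivity for any number of
rows.

\begin{corollary}\label{cor:real}
There is an absolute constant $C_1$ such that, for all real $0<q<1$ and
real $k\ge C_1\mu_1^2\log\bigl(e/(1-q)\bigr)$, the Schur coefficients of
$P_\mu(X;q,q^k)$ are non-negative real numbers.
\end{corollary}

\begin{proof}
Here $z=u\ge1-q$. By \eqref{eq:S}, the hypotheses of Theorem
\ref{thm:small} hold once $C_1$ is large. Lemma \ref{lem:dual} and
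Proposition \ref{prop:mono} then show that the coefficient of
$s_{\lambda'}$ is at least $K_{\lambda\nu}(q)/2$.
\end{proof}

Theorem \ref{thm:small} applies only when $z$ lies in a sector. Outside
the sector a rough bound will be enough.

\begin{prop}\label{prop:crude}
For $|q|,|t|<1$ we have
$\sum_{\kappa\in\D_+}|c_\mu(q,t)\,v_\kappa|\le(28m^{3/2})^n$.
\end{prop}

\begin{proof}
Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.
We have
\[
J_\mu=\sum_\eta K_{\eta\mu}(q,t)\,s_\eta[X(1-t)],
\]
where $K_{\eta\mu}(1,1)=f^\eta$ by \cite[VI.8]{Mac} and
$K_{\eta\mu}(q,t)\in\N[q,t]$ by Haiman's theorem \cite{Hai}. On
characters of $S_n$, the substitution $X\mapsto X(1-t)$ is the tensor
product with $\sum_i(-t)^i\bigwedge^i\C^n$. So the coefficient
$j_\lambda$ of $s_{\lambda'}$ in $J_\mu$ is bounded by the multiplicity
of $\lambda'$ in $\C[S_n]\otimes\bigwedge\C^n$. That is,
$|j_\lambda|\le2^nf^\lambda$. By Schur--Weyl duality,
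\[
\sum_{\lambda\in\D_+}|j_\lambda|\le(2m)^n .
\]

For $\kappa\in\D_+$ write
$P_\kappa(y;q)=\sum_\lambda g_{\kappa\lambda}s_\lambda(y)$. Lemma
\ref{lem:dual} gives
$c_\mu v_\kappa=\sum_\lambda g_{\kappa\lambda}j_\lambda$. In the tableau
formula \cite[III (5.11$'$)]{Mac} for $P_\kappa(y;q)$, each weight is a
product of at most $n$ factors $1-q^i$. Hence
$|P_\kappa(y;q)|\le2^ns_\kappa(1^m)$ on the torus. The Schur functions
are orthonormal for the Weyl probability measure, so
$|g_{\kappa\lambda}|\le2^ns_\kappa(1^m)$.

Finally, Littlewood's identity \cite[I.5, Example 4]{Mac} gives
\[
\sum_\kappa s_\kappa(1^m)\,r^{|\kappa|}=(1-r)^{-m}(1-r^2)^{-\binom m2},
\]
summed over all partitions. At $r=1/(2\sqrt m)$ the right side is at
most $e^{\sqrt m+m/4}\le e^{5n/4}$. Thus
$\sum_{\kappa\in\D_+}s_\kappa(1^m)\le(7\sqrt m)^n$. Multiplying the
three bounds gives the result.
\end{proof}

\section{Products of $q$-integers}\label{sec:qint}
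The arguments in this section are standard in the study of local limit
theorems. For $u\ge0$, let $\xi_c$ ($c\in\mu$) be independent random
variables, where $\xi_c$ takes the value $j\in\{0,\dots,h_c-1\}$ with
probability proportional to $e^{-uj}$. Put $\xi=\sum_c\xi_c$. The mean
$\E_u\xi$ decreases continuously from $D/2$ to $0$ as $u$ goes from $0$
to $\infty$.

Fix an integer $x$ with $1\le x\le D/2$, and choose $\epsilon\ge0$ with
$\E_\epsilon\xi=x$. Define
\[
H_x=[q^x]H,\qquad G(u)=e^{ux}H(e^{-u}),\qquad
s_c=\min(h_c,1/\epsilon),\qquad\sigma^2=\sum_cs_c^2 .
\]
We will twice use the elementary inequality
\begin{equation}\label{eq:qint}
[h]_{e^{-u}}\ge\tfrac12\min(h,1/u).
\end{equation}

\begin{lemma}\label{lem:saddle}
The following hold:
\begin{enumerate}
\item $x\le\sum_cs_c$.
\item $G(u)\le G(\epsilon)\exp\bigl(\sigma^2(u-\epsilon)^2\bigr)$ for
$u\ge\epsilon$.
\item $G(\epsilon)\le6(1+\sigma)H_x$.
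\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\xi_c$ is less than $h_c$, and for $u>0$ it is
stochastically dominated by an exponential variable of mean $1/u$. This
gives (1), and also $\Var_u\xi\le2\sigma^2$ for $u\ge\epsilon$. Since
$(\log G)'(\epsilon)=0$ and $(\log G)''(u)=\Var_u\xi$, we get (2).

Let $p$ be the probability mass function of $\xi$ at $u=\epsilon$, so
that $p(x)=H_x/G(\epsilon)$. It is a convolution of log-concave
sequences, so it is log-concave. Jensen's inequality for the piecewise
linear extension of $\log p$ gives $\log p(x)\ge\E\log p(\xi)$.

The entropy $-\E\log p(\xi)$ equals the differential entropy of the sum
of $\xi$ and an independent uniform variable on $[0,1]$. The Gaussian
has the largest entropy for a given variance, so
\[
1/p(x)\le\sqrt{2\pi e\,(2\sigma^2+1/12)}\le6(1+\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:char}
Let $h\ge16$, $0<u\le1/16$ and $s=\min(h,1/u)$. For $q=e^{-u-i\theta}$
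with $|\theta|\le\pi$ we have $|1-q|\ge|\theta|/3$ and
\[
\bigl|[h]_q\bigr|\le[h]_{|q|}\,\bigl(1+s^2\theta^2/3072\bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $|1-q|\ge2e^{-u/2}|\sin(\theta/2)|$. Put
$\phi(\theta)=[h]_q/[h]_{|q|}$. By the first claim and \eqref{eq:qint},
$|\phi(\theta)|\le12/(s|\theta|)$. This settles the case
$s|\theta|\ge24$.

If $0<s|\theta|<24$, choose $j$ with $24\le2^js|\theta|<48$. Then
$2^j|\theta|\le\pi$ and $|\phi(2^j\theta)|\le1/2$. Now $|\phi|^2$ is a
real characteristic function and $1-\cos2r\le4(1-\cos r)$. Therefore
\[
1-|\phi(\theta)|^2\ge4^{-j}\bigl(1-|\phi(2^j\theta)|^2\bigr)
\ge s^2\theta^2/3072,
\]
which implies the bound.
\end{proof}

\section{Positivity of the Schur coefficients}\label{sec:coeff}
From now on $k$ is an integer satisfying \eqref{eq:k}. Sums over
$\kappa$ run over $\kappa\in\D_+$ with $\kappa>\nu$. Define
\[
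V_\kappa(q)=q^{b(\kappa)-b(\nu)}H(q)\,v_\kappa(q,q^k),
\]
which is holomorphic for $0<|q|<1$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:expand}
A_\lambda=HK_{\lambda\nu}+\sum_\kappa V_\kappa\cdot
q^{b(\nu)-b(\kappa)}K_{\lambda\kappa}.
\end{equation}

\begin{prop}\label{prop:coeff}
If $C_0$ is large enough, then for every integer $x\le D/2$ the Laurent
coefficients of the $V_\kappa$ satisfy
\[
\sum_\kappa\bigl|[q^x]V_\kappa\bigr|\le\tfrac12\,[q^x]H .
\]
\end{prop}

\begin{proof}
Put $c_0=1/12288$. Fix an absolute constant $M\ge32$ such that
$c_0M^2\ge2$ and
\begin{equation}\label{eq:M}
12Mn^3(2100/M)^n\le\tfrac14\qquad\text{for all }n\ge2 .
\end{equation}
Put $\Lambda=Mm^{5/2}$. The constant $C_0$ is chosen after $M$. By
\eqref{eq:k},
\begin{equation}\label{eq:kL}
k/\Lambda\ge(C_0/M)\,m^2\log n,
\end{equation}
and in particular we may assume $k\ge50m\Lambda$. Throughout we write
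$q=e^{-z}$ with $z=u+i\theta$ and $|\theta|\le\pi$.

First suppose that $u\ge1/\Lambda$. Then $|z|\le5\Lambda u$, and
$\Theta\le Cm^2e^{-ku/2}$ by \eqref{eq:S}. For large $C_0$, Theorem
\ref{thm:small} applies on the whole circle and gives
\begin{equation}\label{eq:circle}
\sum_\kappa|V_\kappa(q)|\le Cm^2e^{-ku/2}H(e^{-u})\qquad(u\ge1/\Lambda).
\end{equation}
Letting $u\to\infty$ shows that $[q^x]V_\kappa=0$ for $x\le0$. So we may
assume $1\le x\le D/2$ and use the notation of Section \ref{sec:qint}.

\medskip
\noindent\emph{Case 1: $\epsilon\ge1/\Lambda$.}
Here $\sigma\le\Lambda\sqrt n\le Mn^3$. Apply Cauchy's formula on the
circle $|q|=e^{-\epsilon}$, and then \eqref{eq:circle} and Lemma
\ref{lem:saddle}(3). This gives
\[
\sum_\kappa\bigl|[q^x]V_\kappa\bigr|\le Cm^2e^{-k/(2\Lambda)}G(\epsilon)
\le CMn^5e^{-k/(2\Lambda)}H_x .
\]
By \eqref{eq:kL} this is at most $H_x/2$ when $C_0$ is large.

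\medskip
\noindent\emph{Case 2: $\epsilon<1/\Lambda$.}
Put
\[
\epsilon_0=\frac1{kn^2},\qquad
\epsilon_1=\max\Bigl(\epsilon,\frac1{kn}\Bigr)\le\frac1\Lambda,\qquad
\theta_1=\Lambda\epsilon_1\le1 .
\]
From $k(l(c)+1)\le h_c\le kn$ we get
\begin{equation}\label{eq:s}
\frac{l(c)+1}{n\epsilon_1}\le s_c\le\frac1{\epsilon_1}.
\end{equation}
Also $1\le\sigma\le1/\epsilon_0$, so Lemma \ref{lem:saddle}(3) gives
\begin{equation}\label{eq:G}
G(\epsilon)\le12\sigma H_x .
\end{equation}

To stay in the sector of Theorem \ref{thm:small} near the positive axis,
we integrate over the closed contour given by
\[
u=u(\theta)=\epsilon+\epsilon_0+\frac{\min(|\theta|,\theta_1)}{3\Lambda},
\qquad-\pi\le\theta\le\pi .
\]
On this contour $u-\epsilon\le\epsilon_1$, and hence
$u\le2\epsilon_1\le\min(1/16,1/m)$. Since $|dz/d\theta|\le2$, Cauchy's
formula gives
\begin{equation}\label{eq:int}
\sum_\kappa\bigl|[q^x]V_\kappa\bigr|\le
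\frac1\pi\int_{-\pi}^{\pi}e^{xu}\sum_\kappa|V_\kappa(q)|\,d\theta .
\end{equation}
We show that each of the ranges $|\theta|\le\theta_1$ and
$|\theta|\ge\theta_1$ contributes at most $H_x/4$.

\smallskip
\emph{The range $|\theta|\le\theta_1$.}
Here $|z|\le4\Lambda u$ and $ku\ge n^{-2}$. By \eqref{eq:S} and
\eqref{eq:kL},
\[
\Theta\le m^2|z|\,S(ku)\le C\Lambda m^2(\log n)/k\le CM/C_0 .
\]
So for large $C_0$, Theorem \ref{thm:small} gives
\begin{equation}\label{eq:inner}
\sum_\kappa|V_\kappa(q)|\le(CM/C_0)\,|H(q)| .
\end{equation}

By \eqref{eq:s} we have $\min(h_c,1/u)\ge s_c/2$. Lemmas
\ref{lem:saddle}(2) and \ref{lem:char} therefore give
\[
e^{xu}|H(q)|\le G(\epsilon)\,
\exp\Bigl(2+\frac{2\sigma^2\theta^2}{9\Lambda^2}\Bigr)
\prod_c(1+c_0s_c^2\theta^2)^{-1/2}.
\]
Since $s_c|\theta|\le\Lambda$ and $c_0\Lambda^2\ge2$, concavity of the
logarithm gives
$\log(1+c_0s_c^2\theta^2)\ge s_c^2\theta^2/\Lambda^2$. Hence
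\begin{equation}\label{eq:Hbound}
e^{xu}|H(q)|\le e^2\,G(\epsilon)\,\Pi(\theta),\qquad
\Pi(\theta)=\prod_c(1+c_0s_c^2\theta^2)^{-1/4}.
\end{equation}

We claim that
\begin{equation}\label{eq:Pi}
\int_{-\theta_1}^{\theta_1}\Pi(\theta)\,d\theta\le CM/\sigma .
\end{equation}
Let $s=\max_cs_c$ and $r=\sigma^2/s^2$. By concavity again,
$\Pi(\theta)\le(1+c_0s^2\theta^2)^{-r/4}$. If $r\ge4$, this is at most
$(1+c_0\sigma^2\theta^2/4)^{-1}$, and \eqref{eq:Pi} follows.

Suppose instead that $r<4$. All the $h_c$ are at most $2k\nu_1$, so
$s_c/s\ge(l(c)+1)/(2\nu_1)$. Summing the squares over the first column
gives $r\ge\nu_1/12$, and summing over all cells gives
$r\ge n/(4\nu_1^2)$. Thus $n\le576r^3$ is bounded by an absolute
constant, and $\Lambda\le CM$. The integral is then at most
$2\Lambda\epsilon_1\le2\Lambda/s\le4\Lambda/\sigma$. This proves
\eqref{eq:Pi}.

By \eqref{eq:inner}, \eqref{eq:Hbound}, \eqref{eq:Pi} and \eqref{eq:G},
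this range contributes at most $(CM^2/C_0)H_x$ to \eqref{eq:int}. For
large $C_0$ this is at most $H_x/4$.

\smallskip
\emph{The range $|\theta|\ge\theta_1$.}
We have $b(\kappa)\ge0$, $b(\nu)\le nm/2$ and $u\le1/m$, so
$|q|^{b(\kappa)-b(\nu)}\le e^{n/2}$. Proposition \ref{prop:crude} and
the bound $|1-q|\ge|\theta|/3$ give
\[
\sum_\kappa|V_\kappa(q)|\le\bigl(139\,m^{3/2}/|\theta|\bigr)^n .
\]
Next,
\[
\prod_c(l(c)+1)=\prod_{j=1}^m\nu_j!\ge n!/m^n\ge\bigl(n/(em)\bigr)^n .
\]
So \eqref{eq:qint} and \eqref{eq:s} give
$H(e^{-\epsilon})\ge(2em\epsilon_1)^{-n}$. By Lemma \ref{lem:saddle}(1)
and \eqref{eq:s} we also have $x(u-\epsilon)\le n$. Therefore
\[
e^{xu}\le e^n\,G(\epsilon)/H(e^{-\epsilon})
\le G(\epsilon)\,(2e^2m\epsilon_1)^n .
\]
The integrand in \eqref{eq:int} is thus at most
\[
G(\epsilon)\,(2100/M)^n\,(\theta_1/|\theta|)^n .
\]
As $n\ge2$, this range contributes at most
$G(\epsilon)\,\theta_1\,(2100/M)^n$. Finally
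$\theta_1\sigma\le\Lambda\sqrt n\le Mn^3$ by \eqref{eq:s}. So
\eqref{eq:G} and \eqref{eq:M} bound the contribution by $H_x/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\le D/2$. By \eqref{eq:expand} and Propositions \ref{prop:mono}
and \ref{prop:coeff},
\begin{align*}
\bigl|[q^x](A_\lambda-HK_{\lambda\nu})\bigr|
&\le\sum_{j\ge0}[q^j]K_{\lambda\nu}\sum_\kappa\bigl|[q^{x-j}]V_\kappa\bigr|\\
&\le\tfrac12\,[q^x](HK_{\lambda\nu}).
\end{align*}
This is \eqref{eq:twosided}, and it shows that $[q^x]A_\lambda\ge0$. The
symmetry \eqref{eq:pal} takes care of $x>D/2$.
\end{proof}

The following example shows the sizes of the quantities involved.

\begin{example}
Let $\mu=\nu=(2,2)$. Then
\[
P_\mu=s_{22}+\frac{q-t}{1-qt}\,s_{211}
+\frac{(q-t)(q-t^2)}{(1-qt)(1-qt^2)}\,s_{1111}.
\]
Since $K_{31,22}=K_{4,31}=q$ and $K_{4,22}=q^2$, Lemma \ref{lem:dual}
gives
\[
v_{31}=-\frac{t(1-q^2)}{1-qt},\qquad
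v_{4}=-\frac{t^2(1-q^2)(q-t)}{(1-qt)(1-qt^2)} .
\]
Put $t=q^k$. For small $q$ these are small because of the factor $t$. As
$q\to1$ they tend to $-2/(k+1)$ and $-2(k-1)/((k+1)(2k+1))$, which are
of order $1/k$. Theorem \ref{thm:small} reflects both effects.
\end{example}

\section{Final remarks}\label{sec:final}
Both remarks use the following consequence of the specialisation formula
\cite[VI (6.17)]{Mac}: the coefficient of $s_{1^n}$ in $J_\mu(X;q,t)$ is
\begin{equation}\label{eq:sign}
\prod_{(i,j)\in\mu}(q^{j-1}-t^i).
\end{equation}

\subsection{The logarithm}
The factor $\log n$ is necessary for the two-sided estimate
\eqref{eq:twosided}. Take $\mu=(2^r)$ and $\lambda=(2r)$, so that
$K_{\lambda\mu'}=q^r$. By \eqref{eq:sign},
\[
\frac{A_\lambda(1)}{H(1)}=\prod_{i=1}^r\frac{ik-1}{ik+1}\le r^{-2/k}.
\]
The standard deviation of the coefficient distribution of $H$ has order
$kr^{3/2}$, so the shift by $q^r$ is negligible for large $r$. Summing
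the lower bound in \eqref{eq:twosided} over $x\le D/2$ would thus bound
$A_\lambda(1)/H(1)$ below by a positive constant. This forces $k$ to be
at least a constant times $\log r$. We have no reason to think that the
exponent $9/2$ is optimal.

\subsection{Small values of $k$}
Theorem \ref{thm:small} and Corollary \ref{cor:real} do not use the
integrality of $k$. For $\mu=(m)$, $t=q^k$ and $0<q<1$, the product
\eqref{eq:sign} is negative when $m-2<k<m-1$. So an argument which is
valid for all real $k$ above a threshold cannot reach below
$k=\mu_1-1$. A proof of Conjecture \ref{conj:H} in full must use the
fact that $k$ is an integer.

\end{document}
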